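\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The set-theoretic salmon theorem\\ for tensors of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a complex tensor of any order and format which satisfies the equations of degree at most $8$ for border rank four either has border rank at most four or is a $3\times3\times3$ tensor. Hence border rank at most four is always defined by equations of degree at most $9$. The least possible degree is $9$ if three of the dimensions are at least $3$, and it is $8$ for every other format of order at least five.
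\end{abstract}

\section{Introduction}
Let $V_r=V_r(m_1,\dots,m_n)\subseteq\C^{m_1}\ot\cdots\ot\C^{m_n}$, with all $m_i\ge2$, denote the closure of the set of tensors of rank at most $r$. Allman's salmon problem asks for the equations of $V_4(4,4,4)$, the variety of the four-state general Markov model on a star with three leaves. Strassen \cite{St} found that $V_4(3,3,3)$ is a hypersurface of degree $9$, and Landsberg and Manivel \cite{LM} found sextics vanishing on $V_4(3,3,4)$. Friedland \cite{Fr} defined $V_4(4,4,4)$ as a set in degrees $5,9,16$. After numerical work of Bates and Oeding \cite{BO}, Friedland and Gross \cite{FG} proved that degrees $5,6,9$ suffice.

Less is known for arbitrary $n$. Raicu \cite{Ra} determined the ideal of $V_2$, and Qi \cite{Qi} defined $V_3$ as a set by quartics. Draisma and Kuttler \cite{DK} proved that $V_r$ is defined as a set in some degree independent of the format, without giving its value. Jagie{\l}{\l}a and Jelisiejew \cite{JJ2} recently studied resolutions of singularities of $V_4$ in every order. We know of no earlier system of defining equations for $V_4$ in every order.

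The purpose of this paper is to give one, of the least possible degree. Call a tensor \emph{admissible} if it is a zero of every polynomial of degree at most $8$ that vanishes on $V_4$. Call it a \emph{$3\times3\times3$ tensor} if it lies in a product $L_1\ot\cdots\ot L_n$ of subspaces, three of dimension $3$ and the others of dimension $1$.

\begin{theo}\label{main}
A tensor of any order and format is admissible if and only if it has border rank at most four or is a $3\times3\times3$ tensor.
\end{theo}

\begin{theo}\label{degree}
Let $d$ be the least integer such that $V_4(m_1,\dots,m_n)$ is the zero set of polynomials of degree at most $d$. Then $d\le 9$. If at least three $m_i$ exceed $2$, then $d=9$. Otherwise $d\le8$, with equality if $n\ge5$.
\end{theo}

So the bound $9$ of \cite{FG} holds in every order, and Strassen's polynomial is the only equation of degree $9$ that is needed. Degree $8$ is a new feature: for five binary factors the equations of degree at most $7$ do not suffice. The equations are explicit, and the proof involves no new machine computation. The results are set-theoretic. We do not prove that the ideal of $V_4$ is generated in degree at most $9$.

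The equations of degree $8$ have the following source. Let
\[
\Lambda(T)=\{y:\ \text{for some }\lambda\in\C,\ df_T(y)=\lambda f(T)\text{ for all quartic forms $f$ vanishing on }V_3\}.
\]
This is a linear space containing $T$. If $T=x_1+\dots+x_4$ with $x_k$ of rank one, then $f(\sum t_kx_k)=t_1t_2t_3t_4f(T)$, so
\begin{equation}\label{eight}
df_T\Big(\sum h_kx_k\Big)=\Big(\sum h_k\Big)f(T).
\end{equation}
We find expressions $\sum h_kx_k$ which are quintic in $T$, with $\sum h_k$ quartic in $T$. Then \eqref{eight} has degree $8$, so these expressions lie in $\Lambda(T)$ for every admissible $T$. Usually they yield a rank one element of $\Lambda(T)$.

The paper is arranged as follows. In \S2 we collect known results. In \S3 we show that a rank one element of $\Lambda(T)$ suffices. In \S\S4--6 we find such an element, or else a direct approximation of $T$. In \S7 we list the equations and prove Theorem \ref{degree}.

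\section{Known characterizations and first reductions}
Put $U_i=\C^{m_i}$ and $E_i=U_i^*$. For a set $S$ of factors let $U_S,E_S$ be the corresponding tensor products. For $u\in E_S$ let $T_u\in U_{S^c}$ be the contraction of $T$. The flattening $S|S^c$ has column space $W_S\subseteq U_S$ and rank $\rho(S)$, and it identifies $W_{S^c}$ with $W_S^*$.

Admissibility is preserved by linear maps on the factors and by grouping factors. So in \S\S2--6 we assume that $T$ is admissible and \emph{concise}, meaning $W_i=U_i$ and $m_i\ge2$, and that $n\ge3$. All $\rho(S)$ are at most $4$. An identity of degree at most $8$ holds for $T$ once it has been checked on general tensors of rank four.

A tensor in $U_S\ot U_S$ is \emph{swap invariant} if it is fixed by the exchange of the two copies of $U_i$, for each $i\in S$. If $c\ot c\neq0$ is swap invariant, then $c$ has rank one. We use the following results.

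\begin{enumerate}
\item[(K1)] The $3\times3$ minors of flattenings generate the ideal of $V_2$ \cite{Ra}. A singular point of $V_2$ has the form $M\ot x'$, with $M\in U_p\ot U_q$ and $x'$ of rank one \cite{MOZ}.
\item[(K2)] $V_3$ is the zero set of quartics. A tensor lies in $V_3$ if all its flattenings have rank at most $3$ and all its groupings $(p,q,\text{rest})$ have border rank at most $3$ \cite{Qi}.
\item[(K3)] A space of matrices of rank at most $2$ in $U\ot U'$, with $\dim U,\dim U'\ge3$ and no common left or right kernel, is contained in some $a\ot U'+U\ot b$, or is equivalent to the space of skew $3\times3$ matrices \cite{EH}.
\item[(K4)] A commutative algebra of operators on $N=\C^k$, $k\le4$, has dimension at most $k$, unless $k=4$ and it is $\C+\Hom(N/N_1,N_1)$ with $\dim N_1=2$ \cite{Ja}. Commuting triples of operators on $N$ are limits of simultaneously diagonalizable triples \cite{GS}.
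\item[(K5)] A $3\times3\times4$ tensor with space of slices $W\subseteq\C^{3\times3}$ lies in $V_4$ if the Landsberg--Manivel sextics vanish on it and there are nonzero $L,R$ such that $LW$ and $WR$ consist of symmetric matrices \cite{FG}.
\item[(K6)] A $4\times4\times4$ tensor of border rank at most $4$ is the image, under linear maps on the factors, of a concise one of border rank $4$ (Buczy\'nski; see \cite{JJ2}). The latter has an invertible slice in some direction \cite{JJ1}.
\item[(K7)] A general $2\times2\times2\times3$ tensor is a sum of four rank one tensors in exactly one way \cite{HOOS}. A $2\times k\times k$ tensor has border rank at most $k$.
\end{enumerate}

Given a basis of $U_i$, we may write its first vector as $1$ and the others as variables. Then $T$ becomes a polynomial. We say that $T$ is \emph{linear in $I$} if, for some bases, $T=G+\sum_j y_jM_j$, where the $y_j$ are the variables of the factors in $I$ and $G,M_j\in U_{I^c}$. For $S\subseteq I$ let $M(S)$ be the span of the $M_j$ belonging to $S$. If $I=S\sqcup S'$ and $I^c=K\sqcup K'$, the block form of the flattening gives
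\begin{equation}\label{block}
\rho(S\cup K)=\dim\row M(S)+\dim\col M(S')+\rank\bar G .
\end{equation}
Here $\col\subseteq U_K$ and $\row\subseteq U_{K'}$ are the spans of all columns and rows, and $\bar G$ is $G$ modulo these two spaces. Polynomials of degree at most one lie in $V_2$.

\begin{lemma}\label{conic}
Let $T$ be linear in $I=\{p,q\}^c$. Suppose that for two-dimensional spaces $L_p,L_q$ we have $M(I)\subsetneq L_p\ot L_q$ and $G\in L_p\ot U_q+U_p\ot L_q$. Then $T\in V_4$.
\end{lemma}
\begin{proof}
It suffices to treat a general hyperplane $M(I)$. It is spanned by four rank one matrices $c_k\ot d_k$ with sum zero. Then $T$ is the derivative at $0$ of a suitable curve $\sum_{k=1}^4c_k(t)\ot d_k(t)\ot x_k(t)$, with $x_k(t)$ of rank one and $x_k(0)=1$. This curve passes through $0$.
\end{proof}

\begin{lemma}\label{skew}
If $n\ge4$, no grouping of $T$ into three parts gives the space of skew $3\times3$ matrices.
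\end{lemma}
\begin{proof}
Some part $K$ has at least two factors. By conciseness $W_K$ does not consist of rank one tensors. So it has a basis $M_1,M_2,M_3$ such that $M_3$ has rank at least $2$ in some flattening of $K$. A flattening of $T$ is
\[
\begin{pmatrix}0&M_3&-M_2\\-M_3&0&M_1\\M_2&-M_1&0\end{pmatrix}.
\]
Its rank is at most $4$. Hence all $M_j$ lie in one $2\times2$ block, where we may take $M_3=I$, and the Schur complement $[M_1,M_2]$ vanishes. This contradicts (K4).
\end{proof}

\begin{lemma}\label{dense}
If $\rho(K)\le3$, the contractions $T_v$ with $v\in E_K$ of rank one are dense in $W_{K^c}$.
\end{lemma}
\begin{proof}
The closure of their projective image is irreducible and spans. It is a point or contains a line.
\end{proof}

For a $2\times2\times2\times2$ tensor let $\Delta_j$, $j=2,3,4$, be the determinant of the flattening $\{1,j\}|\text{rest}$. Let $\Delta_j'$ be its derivative with respect to the constant coefficient. With suitable signs \cite{LT},
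\begin{equation}\label{LMN}
\Delta_2+\Delta_3+\Delta_4=0,\qquad \Delta_2'+\Delta_3'+\Delta_4'=0 .
\end{equation}
The irreducible cubics $\Delta_2',\Delta_3'$ are coprime, as one sees at $y_1y_3+y_2y_4+y_1y_2y_3y_4$.

\section{The case where $\Lambda(T)$ contains a rank one tensor}
\begin{claim}\label{point}
If some $\rho(S)=4$ and $\Lambda(T)$ contains a tensor $x=x_1\ot\cdots\ot x_n\neq0$, then $T\in V_4$.
\end{claim}

A quartic $f$ vanishing on $V_3$ satisfies $f(T+tx)=f(T)+t\,df_T(x)$. If $\lambda\ne0$, then $T-x/\lambda\in V_3$ by (K2). So for the rest of this section we assume $\lambda=0$.

Let $F_S\subset E_S$ be the annihilator of $\bigotimes_{i\in S}x_i$. Choose \emph{general} $e_i\in E_i$ with $e_i(x_i)=1$, and put $e_S=\bigotimes_{i\in S}e_i$. Write $x_i$ as $1$ and take a basis of $e_i^\perp$ as variables. The \emph{reduced flattening} is the restriction of $T$ to $F_S\times F_{S^c}$. Let $\rho'(S)$ be its rank. Differentiating the $4\times4$ minors along $x$ gives
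\begin{equation}\label{c1}
\rho'(S)\le2\quad\text{for all }S .
\end{equation}
Equality holds when $\rho(S)=4$.

Next let $(S,P,Q)$ be a partition, and let $g_k=T_{f_k}$ with $f_1,f_2\in F_S$. Restrict $E_P$ to the span of $e_P$ and two vectors of $F_P$, and likewise $E_Q$. Let $\bar Y$ be the lower $2\times2$ block of $Y=T_{e_S}$. Differentiating Strassen's quartics $g_1\adj(Y)g_2-g_2\adj(Y)g_1$ along $x$ gives
\begin{equation}\label{c2}
g_1(0\oplus\adj\bar Y)g_2=g_2(0\oplus\adj\bar Y)g_1 .
\end{equation}

We record a consequence of \eqref{c1}.
\begin{itemize}
\item[$(*)$] Suppose that two polynomials $T_f$, $f\in F_{S^c}$, are independent modulo constants and do not involve a factor $k\in S$. Then no monomial of $T$ contains both a variable of $k$ and a variable outside $S$.
\end{itemize}

\subsection{Commuting operators}
Fix a split $I|J$ with $\rho'(I)=2$. Add new binary factors with variables $z,z'$ to $I,J$ respectively, and put $\tilde T=T+z+z'$. All flattenings of $\tilde T$ have rank at most $4$, and the chosen one has rank $4$. Let $N$ be its column space, $[u]\in N$ the column of $u\in E_J$, and $s$ the column of $z'$. Put
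\[
\varepsilon=[e_J],\qquad N_0=[F_J]+\C s,\qquad D=N_0/\C s .
\]
Let $a$ be the operator with $a\varepsilon=s$ and $aN_0=0$. For $j\in J$ and $v\in E_j$ put $[v]=[v\ot e_{J\setminus j}]$. For $v\in F_j$ let $d(v)$ be its class in the plane $D$.

Two multi-affine polynomials $g_1,g_2$ which are independent modulo constants have independent differentials at a general point. Indeed, if $dg_1=r\,dg_2$, then $r$ is independent of each variable, so it is constant. Since the $e_i$ are general, for $L\subseteq J$ we obtain that
\begin{equation}\label{generic}
\text{the image of $F_L\ot e_{J\setminus L}$ in $D$ is }\textstyle\sum_{j\in L}d(F_j).
\end{equation}

Call $j\in J$ \emph{free} if the $d(F_k)$, $k\ne j$, span $D$. Call $J$ \emph{thin} if two spaces $d(F_p),d(F_q)$ are distinct lines and the other $d(F_k)$ vanish. If $J$ is not thin, at most one of its factors is not free. For a free $j$ and $v\in E_j$ define an operator on $N$ by
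\[
X_v[u\ot e_j]=[u\ot v]\quad(u\in E_{J\setminus j}),\qquad X_vs=v(x_j)s .
\]
It is well defined, because the flattening of $\tilde T$ with $j$ moved to $I$ has rank $4$, and so does its restriction to $e_j$. The same construction applies to $I$ and $N^*$. We transpose those operators to act on $N$. On either side, if $v\in F_j$, then $X_v$ kills $s$ and maps into $N_0$, so $aX_v=X_va=0$.

\begin{lemma}\label{commute}
The operators of all free factors commute.
\end{lemma}
\begin{proof}
For one factor $j\in J$, apply \eqref{c2} to $(j,I,J\setminus j)$ with $\bar Y$ invertible. The matrix $0\oplus\bar Y^{-1}$ is the relevant block of the inverse of the $4\times4$ matrix $\tilde T_{e_j}$, so \eqref{c2} says that $X_{f_1}$ and $X_{f_2}$ commute.

For $i\in I$ and $j\in J$, let $M(v,w)$ be the matrix obtained by contracting these two factors of $\tilde T$. Then $M(e_i,e_j)$ has rank $4$. Placing $i,j$ on opposite sides of a flattening in the two possible ways, we find that $M(v,w)$ equals both $X_vX_wM(e_i,e_j)$ and $X_wX_vM(e_i,e_j)$.

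Finally let $i\neq j$ lie in $J$, and let $v\in F_i$, $w\in F_j$ be general. The commutator kills $\varepsilon$, $s$ and $[F_k]$ for $k\ne i,j$. We may assume that these do not span $N$. Then $d(v),d(w)\ne0$. Note that $X_u[u']=X_{u'}[u]$ for $u,u'$ in any free factors of $J$.

Suppose that $d(v),d(w)$ are dependent, say $[w]=[v]+cs$. Then $X_w-X_v-ca$ kills $[v]$ and $s$. By \eqref{generic}, $X_v[v]=X_v[w]$ lies in the span of these two vectors. So the commutator kills $[v]$, and hence all of $N$.

Suppose that $d(v),d(w)$ are independent. Then all factors of $J$ are free. Put $X_s=a$ and $[s]=s$. For $u\in\C s\oplus\bigoplus F_k$ the operator $X_u$ depends only on $[u]$. Hence $[X_u,X_{u'}]=\det(d(u),d(u'))\,C$ for one operator $C$. If some $d(F_k)=D$, then $C=0$ by the first paragraph. Otherwise, since $i$ and $j$ are free, a third factor contains $u$ with $d(u),d(v),d(w)$ pairwise independent. Then $C$ kills $\varepsilon,s,[u],[v]$, so $C=0$.
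\end{proof}

\begin{lemma}\label{normal}
Suppose that, for linear maps $\psi_p:E_p\to N^*$ and $\psi_q:E_q\to N$,
\begin{equation}\label{product}
T(v_1,\dots,v_n)=\Big\langle\psi_p(v_p),\prod_{i\ne p,q}X_{v_i}\,\psi_q(v_q)\Big\rangle ,
\end{equation}
where the operators commute, $X_{e_i}=1$, and $X_vs=0$ for $v\in F_i$. Then $T\in V_4$. In particular $T\in V_4$ if neither $I$ nor $J$ is thin.
\end{lemma}
\begin{proof}
If the algebra generated by the operators has dimension at most $4$, then by (K4) they are limits of simultaneously diagonalizable ones. For those, \eqref{product} has rank at most $4$. Otherwise the $X_v$, $v\in F_i$, lie in $\Hom(N/N_1,N_1)$. Then $T$ has the form in Lemma \ref{conic}, and the coefficients span at most $1+\rho'(\{p,q\})\le3$ dimensions.
\end{proof}

\subsection{The case $\rho'(i)=2$ for some factor $i$}
Take $I=\{i\}$. We may assume that $J$ is thin, with special factors $p,q$. Choose $g_k=T_{f_k}$, $f_k\in F_i$, independent modulo constants. They involve only $p$ and $q$. By $(*)$, $T$ is linear in $\{p,q\}^c$:
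\[
T=G+h_0+h_1g_1+h_2g_2,
\]
where the $h_k$ are linear forms in the variables outside $p,q$.

Suppose first that $g_1,g_2$ involve only one variable $y_p$ of $p$ and one variable $y_q$ of $q$. Let $y_p',y_q'$ be other variables of these factors. By \eqref{c2}, the coefficient of $y_p'y_q'$ in $G$ times the Jacobian of $g_1,g_2$ is zero. So this coefficient vanishes, and Lemma \ref{conic} applies.

Suppose now that $g_1,g_2$ involve two independent variables of $p$. Their Jacobian with respect to $p$ has rank at most one everywhere. A space of matrices of rank at most one has a common row or a common column. So we may assume that $g_2$ does not involve $p$, say $g_2=y_q$. The Jacobian with respect to $q$ also has rank one. Hence we may take $g_1=\ell+y_q\ell'$, with independent linear forms $\ell,\ell'$ in the variables of $p$.

Let $y_q'$ be another variable of $q$, and let $m$ be the linear part of its coefficient in $G$. Then \eqref{c2} gives $m\wedge(\ell+y_q\ell')=0$, so $m=0$. Therefore $\rho'(p)=2$, and the polynomials $T_f$, $f\in F_p$, involve at most one variable of each factor. Start again with $p$ in place of $i$. Then Lemma \ref{normal} or the first case applies.

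\subsection{The case $\rho'(i)\le1$ for all $i$}
Now $T$ is the sum of a linear form and a polynomial $\bar T$ involving one variable $y_i$ of each factor. If $T$ is linear in the complement of two factors, we are done by \eqref{c1} and Lemma \ref{conic}.

Call $i,j$ \emph{adjacent} if $\partial_i\partial_j\bar T\ne0$. Apply the remark on differentials to both sides of a split of reduced rank $2$. After renumbering, the coefficients of $y_iy_j$, with $i=1,2$ and $j=3,4$, form an invertible matrix, which we call the \emph{pivot}. Among the other factors, let $K_1$ be those adjacent to $1$ or $2$, and $K_2$ those adjacent to $3$ or $4$. By $(*)$, a factor $k>4$ outside $K_1$ can be adjacent only to $3,4$, and similarly for $K_2$.

If there are distinct $k\in K_1$ and $k'\in K_2$, take $I\supseteq\{1,2,k'\}$ and $J\supseteq\{3,4,k\}$. Neither side is thin, and we are done. Suppose that $K_1=\emptyset\ne K_2$. If $1,2$ are not adjacent, $T$ is linear in $\{3,4\}^c$. If they are adjacent, replace one of them in the pivot by an element of $K_2$. The replaced factor lies in both new sets $K_1,K_2$. By symmetry, only two cases remain.

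\medskip\noindent\emph{The case $K_1=K_2=\emptyset$.} We may take $\bar T$ to be a polynomial in $y_1,\dots,y_4$, and $\Delta_2'=\Delta_3'=0$ at $\bar T$. By (K2), $V_3(2,2,2,2)=\{\Delta_2=\Delta_3=0\}$. The initial forms of these equations at $x$ are $\Delta_2',\Delta_3'$. They are coprime, so they define the tangent cone. Hence $\bar T=\lim t_k(Z_k-x)$, with $Z_k\in V_3$ and $t_k\to\infty$. Moving $x$ by $O(1/t_k)$ among rank one tensors adds any linear form. So $T\in V_4$.

\medskip\noindent\emph{The case $K_1=K_2=\{5\}$.} We may write $\bar T=Z+y_5g$, with $Z,g$ polynomials in $y_1,\dots,y_4$. The two splits obtained by placing $5$ on either side of the pivot have the same space $N$. Renumber so that $2$ is free when $5\in I$, and $3$ is free when $5\in J$. Let $X_2,X_3,b$ be the operators of $y_2,y_3,y_5$. Formula \eqref{product} holds with $p=1$, $q=4$ and the order $2,5,3$. The other variables of these three factors, and those of factors beyond $5$, act by multiples of $a$. Both $X_2$ and $X_3$ commute with $b$, and $b\notin\C a$.

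If $b^2\notin\C a+\C b$, then (K4) gives $X_2,X_3\in\C[a,b]$, and Lemma \ref{normal} applies. So let $b^2=\beta b+\tau a$. We claim that one of the following holds.
\begin{enumerate}
\item[(A)] $g+c$ has rank one for some constant $c$.
\item[(B)] $g=c+\sum\ell_iy_i$ has degree one.
\item[(C)] Modulo terms of degree at most one, $\bar T=(1+\beta y_5)Z_1$, where $\beta\ne0$ and the flattening $12|34$ of $Z_1$ has rank $2$.
\end{enumerate}
If some $b+ca$ has rank one, then (A) holds, since this operator commutes with $X_2,X_3$. Let $\beta\ne0$. Then $b'=b^2/\beta^2$ is an idempotent of rank $1$ or $2$. In the second case $\ker b'\cap N_0=\C s$. So $\ker b'$ contributes only terms of degree at most one to \eqref{product}, which gives (C).

Let $\beta=0$, and write $b:\C\varepsilon\oplus D\to D\oplus\C s$ as $\left(\begin{smallmatrix}\pi&\mu\\ c&\pi'\end{smallmatrix}\right)$. Then $\mu^2$, $\mu\pi$ and $\pi'\mu$ vanish. If $\mu\ne0$, a change of $c$ makes the rank one. If $\mu=0$, then $bN_0\subseteq\C s$, and \eqref{product} gives (B). This proves the claim.

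By \eqref{c1}, for $i<j\le4$ there is a nonzero form $k_{ij}$ on $\langle1,y_i\rangle\ot\langle1,y_j\rangle$ which vanishes at $1$ and whose contraction with $\bar T$ is constant. It annihilates $g$. Put
\[
R_2=k_{12}k_{34},\qquad R_3=k_{13}k_{24},\qquad R_4=k_{14}k_{23}.
\]
If two of the $R_j$ are proportional, they are multiples of a product $\xi_1\xi_2\xi_3\xi_4$ of linear forms.

In case (C), all $k_{ij}$ annihilate $Z_1$. So $\nabla\Delta_j(Z_1)\in\C R_j$, and $\nabla\Delta_2(Z_1)=0$. Suppose that the other two gradients are nonzero. By \eqref{LMN}, $R_3$ and $R_4$ are proportional. Then $\xi_1,\xi_2$ vanish at $1$, or $\xi_3,\xi_4$ do. Say the first holds. Every nonconstant row of the flattening $12|34$ is then killed by both $\xi_3$ and $\xi_4$, which contradicts the invertibility of the pivot. So all three gradients vanish, $Z_1\in V_2$, and $T\in V_4$.

In case (A) put $h=g+c$, and in case (B) put $h=\sum_{i<j}\ell_i\ell_jy_iy_j$. Work modulo terms of degree at most one, and let $X'$ be the closure of the image of the rank one tensors. If $\bar T$ is in the closure of $X'+X'$, then $T\in V_4$. We have $0\ne h\in X'$, and $y_5g+th\in X'$ for all $t$. The $k_{ij}$ are null vectors of the reduced flattenings of $Z+th$. So the adjugates of these $3\times3$ matrices are
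\[
\nabla\Delta_j'(Z+th)=p_j(t)R_j,\qquad \deg p_j\le1,\qquad p_2(0)\ne0 .
\]
We show below that the $p_j$ are proportional. If they have a common root $t_0$, then the reduced $2\times2$ minors vanish at $Z+t_0h$. Otherwise they are constant, and the differentials of these minors at $h$ vanish on $Z$.

In four variables, $X'$ is the cone over the toric variety of the polytope $\{\eta\in[0,1]^4:\sum\eta_i\ge2\}$. Its ring is of Veronese type, so it is normal and its ideal is generated by quadratic binomials \cite[Chapter 14]{Stu}. Up to symmetry these are $t_{12}t_{34}-t_{13}t_{24}$, $t_{12}t_{134}-t_{13}t_{124}$ and $t_{12}t_{1234}-t_{123}t_{124}$, all of them reduced $2\times2$ minors. The polytope is unimodular along every face except the six vertices with $\sum\eta_i=2$. So $X'$ is smooth away from the multiples of the $y_iy_j$.

Thus a common root gives $\bar T=(y_5g-t_0h)+(Z+t_0h)\in X'+X'$. In the constant case $Z$ is tangent to $X'$ at $h$. If $h$ is a smooth point, take a curve $h(t)\in X'$ through $h$ with derivative $Z$. Then $\bar T=\lim\big((y_5g-h/t)+h(t)/t\big)$. If $h$ is singular, say a multiple of $y_1y_3$, then $g$ involves only $y_1,y_3$, and no monomial of $Z$ contains $y_2y_4$. So $T$ is linear in $\{1,3\}^c$, and we are done.

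It remains to prove that the $p_j$ are proportional. If not, \eqref{LMN} makes all three $R_j$ proportional, so $k_{ij}=\xi_i\xi_j$ up to scale. At least three $\xi_i$ vanish at $1$. If, say, $\xi_4$ does not, then $k_{ij}$ and $k_{i4}$ show that the coefficient of $y_iy_j$ in $Z$ is zero for $i,j\le3$. This contradicts the pivot. So all $\xi_i$ vanish at $1$. Hence $\bar T$ has degree two, say with coefficients $t_{ij}$, and we are in case (B). Up to scale, $p_2,p_3$ are the values of $t_{13}t_{24}-t_{14}t_{23}$ and $t_{12}t_{34}-t_{14}t_{23}$ at $Z+th$. The determinant of their coefficients is the pentad of factor analysis (see \cite{BD}),
\[
\sum\pm\,t_{i_1i_2}t_{i_2i_3}t_{i_3i_4}t_{i_4i_5}t_{i_5i_1},
\]
the alternating sum over the twelve $5$-cycles. We show that it vanishes, using a quintic modelled on the sextic invariant of Oeding and Sam \cite{OS}.

The polynomials $(z_a-z_b)(z_c-z_d)$, with distinct indices in $\{1,\dots,5\}$, span a space with a basis $\varphi_1,\dots,\varphi_5$. Define a $5$-linear form $\Phi$ by its values on rank one tensors:
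\begin{equation}\label{pentad}
\Phi\Big(\prod_i(1+z_{1i}y_i),\dots,\prod_i(1+z_{5i}y_i)\Big)=\det\big[\varphi_j(z_{1i},\dots,z_{5i})\big]_{i,j=1}^5 .
\end{equation}
The transposition of $z_1,z_2$ has a two-dimensional $(-1)$-eigenspace in the span of the $\varphi_j$. So $\Phi$ is symmetric, and it vanishes when two arguments are the same rank one tensor. Hence $\Phi(\bar T,\dots,\bar T)=0$ by admissibility.

Expand \eqref{pentad}. A term chooses, for the five values of $i$, distinct edges $z_az_b$ of the complete graph. As $\bar T$ has degree two, only pentagons contribute. Their coefficient is nonzero: the span of the $\varphi_j$ consists of edge weightings with zero sum at each vertex, and no nonzero one is supported on the complementary pentagon. The expression is alternating in $i$, so it is a nonzero multiple of the pentad. This proves Claim \ref{point}. \qed

\section{The case of two nested flattenings of rank four}
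Call a partition $(S,K,J)$ into nonempty sets \emph{nested} if $\rho(S)=\rho(J)=4$. Its \emph{slices} are the $4\times4$ matrices $T_v\in W_S\ot W_J$, $v\in E_K$.

\begin{claim}\label{nested}
If $T$ has a nested partition, then $T\in V_4$.
\end{claim}

Fix four elements of $E_S$ and four of $E_J$ which give bases of $W_S^*$ and $W_J^*$. Adjugates and determinants refer to this submatrix, so they are polynomial in $T$. For $T=\sum_{k=1}^4a_k\ot c_k\ot b_k$ we have
\begin{equation}\label{gamma}
T\adj(T_v)T=\delta_0\sum_k\prod_{l\ne k}c_l(v)\ a_k\ot c_k\ot c_k\ot b_k,
\end{equation}
where $\delta_0=\det(a_k)\det(b_k)$. So for admissible $T$ the left side is swap invariant in $K$. By \eqref{eight}, with $\sum h_k=\tr(\adj(T_v)T_e)$, we also have
\begin{equation}\label{inLambda}
T\adj(T_v)T_e\in\Lambda(T)\qquad(e,v\in E_K).
\end{equation}

Put $P=T_e$, $Q=T_v$ and $\adj(P+tQ)=\sum A_jt^j$. Let $B$ be the sum of
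\begin{equation}\label{bez}
(3QA_0Q-2PA_1Q+PA_2P)\ot Q-(QA_1Q-2PA_2Q+3PA_3P)\ot P
\end{equation}
and the tensor obtained by exchanging the two matrices in each product. This sextic is a form of the classical Bezoutian. For $T$ of rank four put $[kl]=c_k(v)c_l(e)-c_k(e)c_l(v)$. The coefficient of $(a_k\ot b_k)\ot(a_m\ot b_m)$ in \eqref{bez} is $3\delta_0\prod_{l\ne k}[kl]$ if $k=m$. Otherwise it is $\delta_0[km]([ml][kl']+[ml'][kl])$, where $l,l'$ are the other two indices. The latter is skew in $k,m$. Hence $B$ is swap invariant for admissible $T$.

\subsection{The case of a slice of rank three}
Let $Q$ have rank $3$, so $\adj Q=\kappa\ot\kappa'$. The tensors $T\kappa$ and $\kappa'T$ are nonzero. By \eqref{gamma} they equal $a\ot c$ and $c\ot b$, with $c$ of rank one. Choose $e$ with $c(e)\neq0$. Contracting the last factor of $B$ with $\kappa$ gives $-6(P\adj(Q)P)\ot P\kappa$. It suffices to check this for diagonal $P,Q$, where it follows from the coefficients above. So $a\ot a$ is swap invariant, and likewise $b\ot b$. By \eqref{inLambda} the rank one tensor $a\ot c\ot b$ lies in $\Lambda(T)$. Claim \ref{point} gives $T\in V_4$.

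From now on we assume that no nested partition has a slice of rank three. The next two statements do not require the existence of a nested partition.

\begin{lemma}\label{tangent}
Let $y\in V_2\setminus V_1$. Suppose that $T\in\col(y)\ot U_{S^c}+U_S\ot\row(y)$ for every flattening $S|S^c$ in which $y$ has rank $2$. Then $T\in V_4$.
\end{lemma}
\begin{proof}
By (K1), $T$ is in the Zariski tangent space of $V_2$ at $y$. If $y$ is a smooth point, $T$ is a limit of differences of points of $V_2$. Otherwise $y$ is a matrix of rank $2$ in $L_p\ot L_q$, times $1$ in the factors of $I=\{p,q\}^c$. The flattenings separating $p$ from $q$ show that $T$ is linear in $I$, with $M(I)\subseteq L_p\ot L_q$ and $G\in L_p\ot U_q+U_p\ot L_q$. By Lemma \ref{conic} we may assume that $\dim M(I)=4$. Then $G\in M(I)$ and $|I|\ge2$.

For $\emptyset\ne S\subsetneq I$ we have $\rho(S)=\dim M(S)+1$. If $\dim M(S)=3$, then $(S,I\setminus S,\{p,q\})$ is nested. Giving the variables of $I\setminus S$ values that move $G$ into $M(S)$, we get a slice of rank three. So $\dim M(S)\le2$ always, and $M(S)\oplus M(I\setminus S)=M(I)$. This forces $|I|=2$. Then $T$ is a sum of two $2\times2\times2$ tensors.
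\end{proof}

\begin{corol}\label{common}
Let $T$ be linear in $S\sqcup S'$. If $M(S)\cap M(S')$ contains a tensor $M$ of rank at least two, then $T\in V_4$.
\end{corol}
\begin{proof}
Take a flattening in which $M$ has rank at least $2$. Apply \eqref{block} twice, with $S,S'$ exchanged. Then $M$ has rank $2$, all $M_j$ lie in $\col M\ot\row M$, and $\bar G=0$. So Lemma \ref{tangent} applies to $y=1\ot M$.
\end{proof}

\subsection{The case of an invertible slice}
Let $T_e$ be invertible and put $X_v=T_vT_e^{-1}$. By \eqref{gamma} these operators commute, and each joint eigenvalue is a rank one tensor in $U_K$. So $T_v$ is invertible for a general $v$ of rank one. Moving factors from $K$ to $S$, we may assume that $K$ is a single factor. No $X_v$ has an eigenvalue of geometric multiplicity one.

We need one more identity. Let $m$ be a trilinear form on $U_S\ot U_J$ which vanishes when two arguments are the same rank one tensor. Let $s_1,s_2$ be the first two elementary symmetric functions of the eigenvalues of $X_v$. For $w\in E_K$ we claim that
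\begin{equation}\label{seven}
H_2-s_1H_1+s_2H_0=0,\qquad H_r=\sum_{i+j+k=r}m(X_v^iT_e,X_v^jT_e,X_v^kT_w).
\end{equation}
For a tensor of rank four this says that the divided difference of the characteristic polynomial at three of its roots is zero. After multiplication by $\delta=\det P$ it is an identity of degree $7$. Indeed $\delta s_1$ and $\delta s_2$ are quartic, $X_vT_e=Q$, $\delta X_vT_w=QA_0T_w$, and $\delta X_v(s_1-X_v)T_w=QA_1T_w$.

Suppose that some $X_v$ has two distinct eigenvalues. We may take it to be an idempotent of rank $2$. Every other $X_w$ is scalar on its two eigenspaces. So $T=T_v\ot c+T_{e-v}\ot c'$. For symmetric $m$ and $w=v$, \eqref{seven} reads $m(T_v,T_v,T_v)=0$. Thus $T_v\in V_2$, likewise $T_{e-v}\in V_2$, and $T\in V_4$.

Otherwise $X_v$ is nilpotent for $v$ in a hyperplane $c^\perp$, where $c(e)=1$. Suppose that $X_v^2\ne0$ for such a $v$. Then $X_v$ has Jordan type $(3,1)$. In bases where $P=I$ we have $Q^2=a\ot b$ and $B=6(Q^2\ot Q+Q\ot Q^2)$. Contracting with $\kappa\in\ker Q^2\setminus\ker Q$ shows that $a$ has rank one, and likewise $b$. By \eqref{inLambda}, $TA_2T_e=a\ot c\ot b$ lies in $\Lambda(T)$, and we are done.

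So let $X_vX_w=0$ for all $v,w\in c^\perp$. Take $0\ne v\in c^\perp$ and put $y=T_v\ot c$. This is a multiple of $T\adj(T_e)T_v$, so it lies in $\Lambda(T)$. If it has rank one we are done. Otherwise use \eqref{seven} with $w\in c^\perp$ and with $w=e$:
\[
m(T_v,T_v,T_w)=0,\qquad m(T_v,T_v,T_e)+m(T_v,T_e,T_v)+m(T_e,T_v,T_v)=0 .
\]
In any flattening of $U_S\ot U_J$, let $m$ be a $3\times3$ minor whose $k$th column, or $k$th row, is taken from the $k$th argument. We find that $T_v$ has rank at most $2$. If its rank is $2$, then the rows and columns of $T_w$ lie in those of $T_v$, and $T_e$ is tangent at $T_v$ to the matrices of rank $2$. So Lemma \ref{tangent} applies to $y$.

\subsection{The case where all slices have rank at most two}
We may assume this for every nested partition. By (K3),
\[
T=a\ot G\ot b+\sum_{j=1}^3(a_j\ot M_j\ot b+a\ot M_j'\ot b_j),
\]
where $a,a_j$ and $b,b_j$ are bases of $W_S$ and $W_J$, and both triples $M_j$ and $M_j'$ are independent. If $\rho(K)=4$, then $(S,J,K)$ has a slice of rank at least $3$. So each triple spans $W_K$.

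Split $S=S'\sqcup S''$ and consider the flattening $S'\cup J\,|\,S''\cup K$. Modulo $b$ its rank is $3\rank a$, so $a=a'\ot a''$. Modulo $a''$ its rank is then at most one. Hence all $a_j$ lie in $U_{S'}\ot a''+u'\ot U_{S''}$ for some $u'$. Symmetrically they lie in $a'\ot U_{S''}+U_{S'}\ot u''$. If $u'\notin\C a'$ and $u''\notin\C a''$, these two spaces meet in dimension $2$, which is too small. So $a_j\in a'\ot U_{S''}+U_{S'}\ot a''$ for every split. The same holds for $J$.

Thus $T$ is linear in $S\cup J$, with $M(S)=M(J)=W_K$. By Corollary \ref{common} we may assume that the nonzero elements of $W_K$ have rank one. Then $K$ is a single factor, and $T$ is the derivative at $0$ of a curve $\sum_{j=1}^3x_j(t)\ot M_j-1\ot\sum_jM_j$, with $x_j(t)$ of rank one and $x_j(0)=1$. This proves Claim \ref{nested}. \qed

\section{The case of a four-dimensional space of $3\times3$ matrices}
\begin{claim}\label{threethree}
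If $m_p=m_q=3$ and $W=W_{\{p,q\}}$ has dimension $4$, then $T\in V_4$.
\end{claim}

Put $J=\{p,q\}^c$ and $w\times w'=\adj(w+w')-\adj w-\adj w'$. For a $3\times3$ matrix $\xi$ let
\[
\alpha_\xi(w;w_1,w_2,w_3)=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\tr\big(\xi\,w_{\sigma1}(w\times w_{\sigma2})w_{\sigma3}\big).
\]
Evaluating at $w=I$, where $I\times Y=\tr(Y)I-Y$, and using equivariance, we get
\begin{equation}\label{strassen}
\alpha_\xi(w;w,w_1,w_2)=-4\tr\big(\xi(w_1\adj(w)w_2-w_2\adj(w)w_1)\big).
\end{equation}
Fix a volume form on $W$ and define an operator $a_\xi$ on $W$ by $\vol(a_\xi w,w_1,w_2,w_3)=\alpha_\xi(w;w_1,w_2,w_3)$. Its trace is zero because $\times$ is symmetric. For a $3\times3$ matrix $Y$ put
\[
\mu_Y(w,w')=a_{w\times Y}w'+\tfrac13\tr\big(w''\mapsto a_{w''\times Y}w\big)\,w' .
\]

Suppose for a moment that $W$ has a basis $x_1,\dots,x_4$ of rank one matrices. A rank one $x$ satisfies $x\times x=0$ and $x(x\times Y)=(x\times Y)x=0$. Hence $a_\xi$ is diagonal in this basis. By polarizing \eqref{strassen} with $w_1=x_k$, we see that $a_{x_k\times Y}$ has equal eigenvalues on the three $x_l$, $l\ne k$. So it is a multiple of $\pi_k-\frac14$, where $\pi_k$ is the projection to $x_k$. It follows that $a_{x_k\times x_l}=0$, that $\mu_Y(x_k,x_l)=0$ for $k\neq l$, and that $\mu_Y(x_k,x_k)\in\C x_k$. For admissible $T$ we conclude that
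\begin{gather}
a_{w\times w'}=0\quad\text{for }w,w'\in W,\label{six}\\
\theta\circ\mu_Y\in W_J\ot W_J\text{ is swap invariant for }\theta\in W^*,\label{five}\\
(a_\xi\ot1)T\in\Lambda(T).\label{aT}
\end{gather}
Indeed, \eqref{six} has degree $6$. Next, $\vol(\mu_Y(w,w'),w_1,w_2,w_3)$ is a linear combination of values of $\alpha$. So it is the restriction of a $5$-linear form on $\C^{3\times3}$, and \eqref{five} has degree $5$. Finally, by Cramer's rule, $\vol(T_{v_1},\dots,T_{v_4})\,(a_\xi\ot1)T$ is the signed sum of the four quintics of the form $T_{v_1}\ot\alpha_\xi(T;T_{v_2},T_{v_3},T_{v_4})$. So \eqref{aT} follows from \eqref{eight} with $\sum h_k=0$.

\subsection{The case where $W$ has no invertible element}
By (K3), $T$ is linear in $\{p,q\}$. The spaces $M(p)$ and $M(q)$ have dimension $2$, and they are distinct. Let $E_{ij}$, $0\le i,j\le2$, be the matrix units.

If $M(p)\cap M(q)=\C M\neq0$, then in suitable bases $W=\langle E_{00},E_{01}+E_{10},E_{02},E_{20}\rangle$. Let $\beta,\gamma,\delta$ be the last three coordinates. The difference of matrices in \eqref{strassen} is $-\beta(w)E_{00}$ times the determinant of $\beta,\gamma,\delta$ on $w,w_1,w_2$. So some $a_\xi$ is $w\mapsto\beta(w)E_{00}$, and $E_{00}\ot M\in\Lambda(T)$. Either Claim \ref{point} or Corollary \ref{common} applies.

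If $M(p)\cap M(q)=0$, then in suitable bases $W=\langle E_{10},E_{20}\rangle\oplus\langle E_{01},E_{02}\rangle$, and accordingly $T=T_1+T_2$. Each $a_\xi$ is diagonal in every basis of rank one matrices, so it is scalar on both summands. By \eqref{strassen} at $w=E_{01}+E_{10}$, some $a_\xi$ is nonzero. Its trace is zero, so \eqref{eight} gives $df_T(T_1)=df_T(T_2)$. A flattening of $T$ that separates $p$ from $q$ is the direct sum of those of $T_1$ and $T_2$. If it has rank $4$, take $f$ to be a nonzero minor. Then both summands have rank $2$. If it has smaller rank, both have rank at most $2$. Each $T_k$ is trivial in one of the factors $p,q$, so this covers all its flattenings. Hence $T_1,T_2\in V_2$.

\subsection{The case where $W$ has an invertible element}
We may assume that $I\in W$. We first derive the symmetrization conditions, which have degree $9$, from \eqref{six}.

\begin{lemma}\label{symm}
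There are nonzero $L,R$ such that $LW$ and $WR$ consist of symmetric matrices.
\end{lemma}
\begin{proof}
Suppose first that $\det|_W$ is squarefree. We may assume that $W$ contains a diagonal matrix $X$ with distinct entries $t_1,t_2,t_3$. Let $Y,Z\in W$, and let $k$ denote the index other than $i,j$. By \eqref{strassen} and \eqref{six}, $\tr((w\times Z)[\adj w,Y])=0$ for $w=X+tI$. That is,
\[
\sum_{i<j}(t+t_k)^2(t_i-t_j)(Z_{ij}Y_{ji}-Z_{ji}Y_{ij})=0 .
\]
The three squares are independent. So $Y_{ij}=c_{ij}\ell_k(Y)$ for $i\ne j$, with constants $c_{ij}$ and nonzero linear forms $\ell_k$. Nonzero diagonal $L,R$ exist if $\kappa=c_{12}c_{23}c_{31}-c_{21}c_{32}c_{13}$ vanishes.

Suppose that $\kappa\ne0$. The equation $\tr(\adj(Y)[X,Z])=0$ becomes $\sum_k\pm(t_i-t_j)\ell_k(Z)/\ell_k(Y)=0$. So the $\ell_k$ are proportional, and $W$ contains the three diagonal units $D_1,D_2,D_3$. Now \eqref{strassen} with $\xi=Y\times D_3$, $w=Y$, $w_1=D_1$, $w_2=D_2$ gives $Y_{12}Y_{23}Y_{31}=Y_{21}Y_{32}Y_{13}$. This contradicts $\kappa\ne0$.

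Suppose now that $\det|_W$ has a repeated linear factor, with kernel $H$. Fix an invertible $w\in W$. Then $\det h=\tr(\adj(h)w)=0$ for $h\in H$. We apply (K3) to $H$. If $H$ were the skew matrices, $w$ would be skew, which is impossible.

Let $H$ consist of matrices $\left(\begin{smallmatrix}*&r\\c&0\end{smallmatrix}\right)$, where $r$ and $c$ each take all values in $\C^2$. Then $c^\perp\bar w\,r^\perp=0$, where $\bar w\neq0$ is the lower $2\times2$ block of $w$. So $\bar w$ has rank $2$, and we may assume that $\bar w=I$ and $c=r^\top$. Clearing the off-diagonal blocks of $w$ preserves $H$, and makes $W$ symmetric.

Up to transposition, it remains to treat the case where the last row of $H$ is zero. The last rows of $W$ are multiples of one row $u$, which gives $L$ of rank one. On $\ker u$ the elements of $H$ are singular $2\times2$ matrices, while $w$ is invertible. So they have a common kernel or a common image. In both cases there is $z\ne0$ with $Wz=\C wz$, which gives $R$ of rank one.
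\end{proof}

By (K5) and (K6), there is a concise tensor $\hat T\in\hat U_p\ot\hat U_q\ot W^*$ of format $4\times4\times4$ and border rank $4$ which maps to the tensor of $W$. Let $A$ be the algebra of triples of operators on the three factors that act equally on $\hat T$, the 111-algebra of \cite{JLP}. Since $\hat T$ has an invertible slice, $A$ embeds in one of $\hat U_p^*,\hat U_q^*,W$. It also contains a limit of the diagonal algebras of approximating tensors. So $A$ equals this limit, one of these three modules is isomorphic to $A$, and the other two are dual to each other. By continuity each $\mu_Y$ is symmetric and $A$-bilinear, and $\mu_Y(w,\cdot)\in A$.

Let $\cM$ be the $A$-module generated by the $\mu_Y$. Every $\mu\in\cM$ satisfies \eqref{five}, and $(\mu(w,\cdot)\ot1)T\in\Lambda(T)$ by \eqref{aT}. Let $\cB\subseteq W\ot W^*=W\ot W_J$ be the span of these operators $\mu(w,\cdot)$. By Claim \ref{point} it suffices to find $w\ot\theta\in\cB$ with $w$ and $\theta$ of rank one. In particular it suffices to find
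\begin{equation}\label{goal}
0\ne w\ot\theta\ot\theta\in\cM\quad\text{with $w$ of rank one.}
\end{equation}

By \eqref{strassen} at $w=I$, $\dim\cM$ is at least the rank of the commutator map $\bigwedge^2(W/\C I)\to\C^{3\times3}$. This rank is positive by (K4). If it is one, $W$ lies in the centralizer of a nonscalar $r\in W$, and we may take $r$ of rank one. Define $\theta$ by $wr=\theta(w)r$. The pairs $(r,W)$, with $W$ a hyperplane in the centralizer containing $I$ and $r$, form an irreducible family. In a general member $\ker\theta$ is spanned by a smooth conic of rank one matrices. There $\mu_Y$ is diagonal for every triangle on the conic, so it is a multiple of $r\ot\theta\ot\theta$. By continuity this holds for our $W$, and \eqref{goal} follows.

So assume that $\dim\cM\ge2$. Consider a local factor $(A_0,\fn)$ of $A$ on which $\cM$ has a nonzero part $\cM_0$. The corresponding parts of $W,\hat U_p,\hat U_q$ are faithful modules of dimension $\dim A_0$. If $\fn\ne0$, the socle of such a module $M$ lies in $\fn M$. Otherwise a simple summand would split off and leave a smaller faithful module, contrary to (K4). Let $W_0$ be the part of $W$, let $\Sigma$ be its socle, and put $\Theta=(W_0/\fn W_0)^*\subseteq W^*$. The space $\Sigma$ lies in the tensor product of the socles of $\hat U_p$ and $\hat U_q$. Hence its nonzero elements have rank one, with one possible exception: $W\cong A=A_0$, $\fn^2=0$, and both socles have dimension $2$.

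If $\dim\Theta=1$, then $\cM_0$ is isomorphic to an ideal of $A_0$, and its socle is $\Sigma'\ot\theta\ot\theta$ with $0\ne\Sigma'\subseteq\Sigma$. In the exceptional case $\dim\Sigma'\ge2$, so $\Sigma'$ still contains a rank one matrix. Thus \eqref{goal} holds. We may therefore assume that $\dim\Theta\ge2$ for every such local factor. Then $\dim A_0\ge3$, so $\cM=\cM_0$, and the exception does not occur.

If $\dim\Theta=3$, then $W\cong A^*$ and $\fn^2=0$. The matrices in $W$ are then restrictions of the forms $(a,a')\mapsto w(aa')$ on $A$. These have rank at most $2$, which is excluded.

So $\dim\Theta=2$. As $W_0$ is not cyclic and $\mu(W_0,w)\subseteq Aw$, we have $\cB\subseteq\fn$. Suppose that $\nu\mu\ne0$ for some $\nu\in\fn$ and $\mu\in\cM$. Then $\nu\mu$ takes values in $\fn^2W_0$, so $\fn W_0/\fn^2W_0$ and $\fn^2W_0$ are lines. The value $\nu\mu(w,w')=\mu(w,\nu w')$ depends only on $\nu w'$ modulo $\fn^2W_0$. Hence $\nu\mu$ has the form \eqref{goal}.

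Finally let $\cM\subseteq\Sigma\ot S^2\Theta$, where $\dim\Sigma\le2$. If the forms $\theta\circ\mu$ span a single line $\C\beta$, then $\cM=\Sigma\ot\beta$ and $\dim\Sigma=2$. As $\dim\cB\le3$, $\beta$ is a square, and \eqref{goal} holds. Otherwise their span contains a square $\theta\ot\theta\neq0$, and $\theta$ has rank one by \eqref{five}. We are done if $\cB$ meets $\Sigma\ot\theta$ nontrivially. If not, let $u$ span the kernel of $\theta$ on $W_0/\fn W_0$. Let $\cB^{(1)}\supseteq\cM$ be the space of all elements of $\Sigma\ot S^2\Theta$ whose contractions lie in $\cB$. Evaluation at $u$ gives injections $\cB^{(1)}\to\cB\to\Sigma$. So $\cM=\cB^{(1)}$, and $\cB$ is a pencil of $2\times2$ matrices. It contains some $w\ot\theta'\neq0$, and then $w\ot\theta'\ot\theta'\in\cM$. This proves Claim \ref{threethree}. \qed

\section{The remaining cases}
We now prove Theorem \ref{main}. A $3\times3\times3$ tensor is admissible because $V_4(3,3,3)$ is a hypersurface of degree $9$. For the converse we use induction on $n$. We may assume that neither Claim \ref{nested} nor Claim \ref{threethree} applies.

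\subsection{The case where all flattenings have rank at most three}
If $n=3$, then $T$ is a $3\times3\times3$ tensor or (K7) applies. Let $n\ge4$. We show that $T\in V_3$. By (K2) it suffices to treat a grouping $(p,q,K)$ whose three ranks equal $3$. Put $W=W_{\{p,q\}}$.

Suppose that $W$ has an invertible element. By Lemma \ref{dense} we may assume that $T_e=I$ for some $e=\bigotimes e_k$. Let $X_k(v)$ be the slice obtained by replacing $e_k$ by $v$. The flattenings separating $p$ from $q$ have rank $3$. So $T_v=\prod X_k(v_k)$, and matrices from different factors commute. If some $X_k(E_k)$ were not commutative, it would equal $W$. Then $W$ would contain a central nonscalar matrix from another factor, and so be commutative. Hence $W$ is commutative, and the grouping has border rank $3$ by (K4).

Otherwise $T$ is linear in $\{p,q\}$, by (K3) and Lemma \ref{skew}. If $M(p)=M(q)=\langle M_1,M_2\rangle$, the grouping is the derivative of a curve $x_1(t)\ot M_1+x_2(t)\ot M_2-1\ot(M_1+M_2-tG)$, so it has border rank at most $3$. If not, these two planes span $W_K$ and meet in a line. Apply \eqref{block} to the split $k\,|\,K\setminus k$. For a plane of matrices $\dim\row+\dim\col\ge3$. So the two planes have one common row or one common column. As $\rho(k)\ge2$, we get $\rho(K\setminus k)=1$ for every $k\in K$. But $\rho(K\setminus k)=1$ implies $\rho(K\setminus k')\ge\rho(k)\ge2$ for $k'\ne k$, a contradiction.

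\subsection{The case where some flattening has rank four}
Call $I$ a \emph{side} if $\rho(I)=4$. Since there is no nested partition, proper subsets of a side have $\rho\le3$.

\begin{lemma}\label{sides}
A side with at least three factors consists of three binary factors, and each pair of them has $\rho=3$.
\end{lemma}
\begin{proof}
Put $N_S=W_S^*$. For disjoint $S,L$ the product $N_S\ot N_L\to N_{S\cup L}$ is surjective, and no nonzero element of $N_S$ is killed by $N_L$. Let $S,L$ be nonempty with $S\cup L\subsetneq I$. No $u\in N_L$ satisfies $N_Su=N_{S\cup L}$, since that would give $N_I=N_{I\setminus L}u$. Taking $S$ to be one factor shows that $\rho(S\cup L)=3$.

Now let $S=I\setminus\{l,r\}$. It suffices to exclude $\rho(S)=3$. In that case (K3) and Lemma \ref{skew} give planes $F,F'\subset N_S$ with $FE_l=\C\nu$ and $F'E_r=\C\nu'$. Take $0\ne f_0\in F\cap F'$, and write $f_0u=\lambda(u)\nu$ and $f_0v=\lambda'(v)\nu'$. Computing $f_0uv$ in two ways, we get $\nu v=\lambda'(v)\nu''$ and $\nu'u=\lambda(u)\nu''$ with $\nu''\ne0$. So $(F+F')E_lE_r=\C\nu''$, which forces $F=F'$. Computing $fuv$ in two ways for $f\in F$, we see that $u\mapsto fu$ is a multiple of $\lambda\nu$. So some nonzero $f\in F$ is killed by $E_l$, a contradiction.
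\end{proof}

Let $I=\{1,2,3\}$ be such a side. Let $r_{jk}\in E_j\ot E_k$ be the equation of $W_{jk}$. The subspace $W_I\subset W_{12}\ot U_3$ is defined by two bilinear forms. They give a $2\times2$ matrix of linear forms on $W_{12}$. Let $\delta$ be its determinant. We claim that either $T$ is linear in $I$, or, after renumbering, $\delta$ is a nonzero multiple of $\det|_{W_{12}}$.

If, say, $r_{13}$ has rank $2$, the equations $r_{13}\ot E_2$ give the second alternative. Otherwise all $r_{jk}$ are products, and each factor carries two of their linear forms. If the two are proportional in every factor, $T$ is linear in $I$. If they are independent in two or three factors, counting monomials gives $\dim W_I\le3$. There remains $r_{12}=u_1u_2$, $r_{13}=u_1u_3$, $r_{23}=u_2u_3'$, in bases $u_j,u_j'$. Then $\delta=(u_1u_2')(u_1'u_2)$, as claimed.

In the second alternative, view $T$ as a tensor of order $n-1$ with the factor $W_{12}$. By induction it is a limit of tensors $T_t$ of rank four. The $W_{12}$-components of their summands lie on the conics $\delta_t=0$, where $\delta_t\to\delta$. The map $\iota\mapsto\det\circ\,\iota$ from $\Hom(W_{12},U_1\ot U_2)$ to quadratic forms is a submersion at the inclusion. So there are $\iota_t$ tending to the inclusion which send these conics to rank one matrices. Then $\iota_tT_t\to T$, and $T\in V_4$.

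So we may assume that $T$ is linear in every side with three factors. Let $I$ be one, and write $T=G+\sum_{k=1}^3y_kM_k$. The side $I^c$ has format $4$, $2\times2$, $2\times3$ or $2\times2\times2$. If some $M_k$ has rank one, consider $T-y_kM_k$. Its flattenings have rank at most $3$, since there is no nested partition, and it has at most one nonbinary factor. So it lies in $V_3$ by (K2) and (K7), and $T\in V_4$. Assume that no $M_k$ has rank one. For the formats $2\times2$ and $2\times3$, \eqref{block} puts all $M_k$ in one $2\times2$ block, and Lemma \ref{conic} applies.

In the last format, $T=\sum C_{kl}y_kz_l$ modulo terms of degree at most one. By symmetry we may assume that every row and column of $C$ has at most one zero. If $C_{kl}\ne0$, consider the flattening whose one side consists of $y_k$ and the two $z_{l'}$, $l'\ne l$. Its rank is $3$ plus the rank of the submatrix complementary to $C_{kl}$. So $C_{kl}$ has zero cofactor. Hence $\det C=0$, while $\rank C\ge2$ because $\rho(I)=4$. The cofactor matrix has rank one and is supported on zeros of $C$, so it has a single nonzero entry. Then $C$ has a zero row, a contradiction.

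Finally suppose that both sides have format $4$, $2\times2$ or $2\times3$. By (K7) only the format $2\times2\times3\times3$ remains, with $\rho(\{3,4\})\le3$. If $W_{34}$ has no invertible element, then $T$ is linear in $\{3,4\}$ by (K3) and Lemma \ref{skew}, and Lemma \ref{conic} applies. Otherwise, by Lemma \ref{dense}, we may assume that the four $3\times3$ slices are $I,X,Y,Z$. The flattenings give
\[
Z=XY+\alpha\beta^\top=YX+\gamma\eta^\top,\qquad\alpha,\beta,\gamma,\eta\in\C^3 .
\]
The variety $[X,Y]+\alpha\beta^\top-\gamma\eta^\top=0$ is the zero fibre of the moment map for the quiver with one loop and two framing arrows, with dimension vector $(3,1)$. The positive roots are $(k,1)$, with $2k$ parameters, and $(k,0)$, with one parameter. Every proper decomposition of $(3,1)$ into such roots has fewer than $6$ parameters in total. By \cite[Theorem 1.2]{CB} this implies that the fibre is irreducible of dimension $21$.

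Allowing for the first slice and for two scalings, the tensors with invertible first slice and all $\rho\le4$ form an irreducible set of dimension at most $9+21-2=28$. This set contains a dense open subset of $V_4(2,2,3,3)$. The latter has dimension $4\cdot7=28$, since by (K7) a general point has a unique decomposition. So $T\in V_4$, and Theorem \ref{main} is proved. \qed

\section{The defining polynomials of $V_4(m_1,\dots,m_n)$}
The proof used the following equations, applied to all tensors obtained from $T$ by grouping factors and by linear maps on the factors.

\begin{center}
\begin{tabular}{cl}
degree&equations\\ \hline
$5$&minors of flattenings; swap invariance in \eqref{gamma} and \eqref{five}; the quintic \eqref{pentad}\\
$6$&the Landsberg--Manivel sextics; \eqref{six}; swap invariance of $B$\\
$7$&\eqref{seven}\\
$8$&\eqref{eight}, for the quintics in \eqref{inLambda} and \eqref{aT}
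\end{tabular}
\end{center}

Together with Strassen's polynomial of degree $9$ on all $3\times3\times3$ restrictions, they define $V_4$. If at most two $m_i$ exceed $2$, there are no $3\times3\times3$ tensors, so $d\le8$. Otherwise a general $3\times3\times3$ tensor is admissible and is not in $V_4$, so $d=9$. Equations restrict to smaller formats, so the next lemma completes the proof of Theorem \ref{degree}.

\begin{lemma}
Let $Z$ be a general multi-affine polynomial in $y_1,\dots,y_4$. Then $T=Z+y_5$ is not in $V_4(2,2,2,2,2)$, but it satisfies all equations of this variety of degree at most $7$.
\end{lemma}
\begin{proof}
On $V_4$ we have $\Delta_2(T_v)\Delta_3(T_w)=\Delta_3(T_v)\Delta_2(T_w)$ for $v,w\in E_5$. Indeed, for a tensor of rank four with last components $c_k$, each $\Delta_j(T_v)$ is a constant times $\prod_kc_k(v)$. For our $T$ this would give $\Delta_2\Delta_3'=\Delta_3\Delta_2'$ at a general $Z$. That is false, since the irreducible quartic $\Delta_2$ divides neither factor on the right.

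The ideal $(\Delta_2,\Delta_3)$ is a complete intersection with the irreducible zero set $V_3(2,2,2,2)$. At a general symmetric tensor the two gradients are nonzero multiples of $\omega_{12}\omega_{34}$ and $\omega_{13}\omega_{24}$, where $\omega$ is the skew form on $\C^2$. They are independent, so the ideal is radical.

Let $f$ have degree at most $7$ and vanish on $V_4(2,2,2,2,2)$. Write $f(Z+ty_5)=\sum t^jf_j(Z)$. Then $f_0=0$ by (K7), and the other $f_j$ have degree at most $6$. They vanish on $V_3+\C\cdot1$, because $c+ty_5$ has rank at most one. Expand $f_j$ in powers of the constant coefficient $t_0$ of $Z$. Each coefficient vanishes on $V_3$, so it equals $A\Delta_2+B\Delta_3$ with $\deg A,\deg B\le2$. It does not involve $t_0$. If $(A,B)\ne0$, the highest power of $t_0$ gives a nontrivial relation $A_0\Delta_2'+B_0\Delta_3'=0$ with $\deg A_0,\deg B_0\le2$. This is impossible for coprime cubics. So all $f_j$ vanish.
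\end{proof}

\end{document}
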